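\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{proof}[1][Proof]{\medskip\noindent #1: }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Short Proofs of the Localization Transition\\
for Polymers in Poissonian Medium}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give elementary proofs of the theorems of Comets and Yoshida on the Brownian
directed polymer in a Poisson medium of density $\nu$, at inverse temperature
$\beta$. They concern: (i) the shape of the critical curve, obtained here by
exchanging Poisson points one at a time; (ii) localization along a favourite
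path; (iii) complete localization for bounded $\beta$ and large $\nu\beta^2$,
obtained here by applying Jensen's inequality to a weighted sum over lattice
paths. The proof of (iii) improves the error term from $(\nu\beta^2)^{-1/6}$ to
$(\nu\beta^2)^{-1/5}$ and holds for every time horizon $t\ge1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a Brownian motion in $\R^d$, $d\ge1$, with $B_0=0$ and law $P$. Let
$\eta$ be a Poisson process on $\R_+\times\R^d$ with intensity $\nu\,ds\,dx$ and
law $Q$. Write $U(x)$ for the closed ball of volume one centered at $x$, and
$H_t(B)$ for the number of points $(s,x)$ of $\eta$ such that $s\le t$ and
$x\in U(B_s)$. For $\beta\in\R$, the polymer measure is
\[
d\mu_t=Z_t^{-1}e^{\beta H_t(B)}\,dP,\qquad Z_t=P\big[e^{\beta H_t(B)}\big].
\]

This model was introduced in \cite{CY05} and is surveyed in \cite{CC18}. Building
on the work of Comets and Cranston \cite{CC13} for the Anderson polymer, Comets and
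Yoshida \cite{CY13} estimated its critical curve and gave a criterion for the
polymer to follow a favourite path during a positive fraction of the time. They
also proved \emph{complete localization}: this fraction is
$1-O((\nu\beta^2)^{-1/6})$ when $\nu\beta^2\to\infty$ with $\beta$ bounded. For
lattice polymers, positive overlap has recently been proved in the whole strong
disorder phase \cite{LSWZ}, a question we do not address.

The difficulty in complete localization is an upper bound on the free energy. Its
proof in \cite{CY13} combines the Goodman--Kuelbs estimate on the distance from
$B$ to a Cameron--Martin ball, the Birman--Solomjak bound on the metric entropy of
that ball, an event of good environments, and a concentration inequality for
$\ln Z_t$. For Gaussian media, Cadel, Tindel and Viens \cite{CTV} proved a bound of
this kind using a discretization by exit times and estimates on suprema of Gaussian
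fields. For a covariance with the regularity of ours, their exponent corresponds to
the $4/5$ of Theorem \ref{thm:bound} below. The critical curve is treated in
\cite{CY13} by differentiating the free energy in both parameters and following
its variation along auxiliary curves, in eight cases.

Our aim is to remove this machinery. For the free energy we keep one idea from
\cite{CTV,CY13}: compare $B$ with a nearby path from a discrete family, and anneal
the difference of their energies. But we use \emph{all} lattice paths, each with a
weight, and bound every term of the weighted sum by the sum itself. No path and no
environment has to be discarded, and Jensen's inequality and the reflection
principle finish the proof. This device is a form of the fractional moment method
(see \cite{CV}), and of the weighted union bound familiar from coding (see
\cite{CR}). For the critical curve we prove a single comparison lemma by
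Lindeberg's replacement method \cite{Li}, which was used for spin glasses in
\cite{CH}. A comparison of a different kind, between reference walks, is due to
Junk \cite{Ju}. The passage from the free energy to the overlaps, in Lemma
\ref{lem:two} and Section \ref{sec:loc}, follows \cite{CY13}; it is short, and we
include it in full.

Sections \ref{sec:model} and \ref{sec:results} contain the notation and the
statements. Section \ref{sec:fav} constructs the favourite path, and Section
\ref{sec:loc} derives localization from the free energy bound. The two new
arguments are in Section \ref{sec:bound} (free energy) and Section \ref{sec:crit}
(critical curve). Statement numbers in \cite{CY13} refer to the arXiv version dated
December 6, 2012.

\section{The model}\label{sec:model}

\subsection{Preliminaries}

We denote Lebesgue measure by $|\cdot|$, the $\ell^1$ norm on $\R^d$ by
$\|\cdot\|$, and the radius of $U(0)$ by $r_d$. The letter $C$ stands for a finite
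constant depending only on $d$, which may change from line to line. A measurable
path $\gamma$ has a tube and an energy,
\[
V_t(\gamma)=\{(s,x):0<s\le t,\ x\in U(\gamma_s)\},\qquad
H_t(\gamma)=\eta(V_t(\gamma)).
\]
Every tube has volume $t$. Put $\chi_{s,x}=\one\{B_s\in U(x)\}$ and
$\lambda=\lambda(\beta)=e^\beta-1$, so that
$e^{\beta\chi_{s,x}}=1+\lambda\chi_{s,x}$. The free energy
$p_t(\beta,\nu)=t^{-1}Q\ln Z_t$ is convex in $\beta$. Jensen's inequality, under
$P$ and under $Q$ respectively, shows that $\ln Z_t$ is integrable and that
\begin{equation}\label{eq:jensen}
\nu\beta\le p_t(\beta,\nu)\le\nu\lambda .
\end{equation}

\subsection{Former results}

We use two basic facts about the model from \cite{CY05,CY04}; see also \cite{CC18}.
They are also quoted as background in \cite[Section 2.2]{CY13}.
\begin{itemize}
\item The limit $p(\beta,\nu)=\lim_{t\to\infty}p_t(\beta,\nu)$ exists. We set
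$\psi=\nu\lambda-p\ge0$.
\item If $d\ge3$, there is $a_{L^2}=a_{L^2}(d)>0$ such that
\begin{equation}\label{eq:L2}
\nu\lambda^2<a_{L^2}\ \Longrightarrow\ \psi(\beta,\nu)=0 .
\end{equation}
\end{itemize}
The second fact is needed only to know that the critical curve is not degenerate.
The critical values $\beta_c^+(\nu)$ and $\beta_c^-(\nu)$ are the supremum and the
infimum of $\{\beta:\psi(\beta,\nu)=0\}$.

\section{Main results}\label{sec:results}

\subsection{Phase diagram and critical curves}

For $\beta\ne0$, let $\nu_*(\beta)=\sup\{\nu:\psi(\beta,\nu)=0\}$ be the critical
density. As in \cite{CY13}, put
\[
\alpha(\beta)=\frac{(e^\beta-1)^2}{e^\beta(e^\beta-1-\beta)},\qquad\alpha(0)=2 .
\]
We shall see that $\alpha$ decreases on $\R$ from $\infty$ to $1$.

\begin{theorem}\label{thm:crit}
Let $d\ge3$.
\begin{description}
\item[(a)] We have $0<\nu_*<\infty$. On $\R\setminus\{0\}$, the function
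$\nu_*\lambda^2$ is non-decreasing and the function $\nu_*\cdot(\lambda-\beta)$ is
non-increasing.
\item[(b)] There is $\nu_c\in(0,\infty)$ such that $\beta_c^-(\nu)=-\infty$ if and
only if $\nu\le\nu_c$. For all $\nu,\nu_0>0$ (both larger than $\nu_c$ in the case
of the minus sign),
\begin{equation}\label{eq:crit}
\beta_c^\pm(\nu)=\ln\Big(1+\lambda\big(\beta_c^\pm(\nu_0)\big)
\big(\nu_0/\nu\big)^{1/\kappa}\Big)
\end{equation}
for some $\kappa$ between $2$ and $\alpha\big(\beta_c^\pm(\nu\wedge\nu_0)\big)$.
\item[(c)] As $\nu\to0$, $\beta_c^+(\nu)\asymp\ln(1/\nu)$. There is
$b\in(0,\infty)$ such that $\beta_c^\pm(\nu)\sim\pm\sqrt{b/\nu}$ as $\nu\to\infty$.
\end{description}
\end{theorem}

This covers Proposition 3.1.1, Theorem 3.2.1 and Corollary 3.2.2 of \cite{CY13},
except for two secondary inequalities in Theorem 3.2.1 that are false as printed.
Remark \ref{rem:incr} gives the details and the correct replacement.

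\subsection{Path localization}

Let $m(s,x)=\mu_t(\chi_{s,x})$. A \emph{favourite path} is a maximizer $\Y(s)$ of
$m(s,\cdot)$ that is measurable in $(s,\eta)$; see Lemma \ref{lem:fav}. The mean
overlap of two replicas $B,\tilde B$ and the mean time fraction spent near $\Y$ are
\[
q_t=Q\mu_t^{\otimes2}\Big[\frac1t\big|V_t(B)\cap V_t(\tilde B)\big|\Big],\qquad
q_t^*=Q\mu_t\Big[\frac1t\int_0^t\one\{B_s\in U(\Y(s))\}\,ds\Big].
\]
Both lie in $[0,1]$. For $\beta\neq0$ let
$\Delta_\pm=(\nu e^\beta-\partial_\pm p)/(\nu\lambda)$, where $\partial_+$ and
$\partial_-$ are the right and left derivatives in $\beta$. Call $\beta>0$ (resp.\
$\beta<0$) a \emph{point of increase} if $\psi(\beta',\nu)>\psi(\beta,\nu)$ for
every $\beta'>\beta$ (resp.\ $\beta'<\beta$).

\begin{theorem}\label{thm:loc}
Let $d\ge1$ and $\nu>0$.
\begin{description}
\item[(a)] $c\,(q_t^*)^2\le q_t\le q_t^*$ for some $c=c(d)\in(0,1]$.
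\item[(b)] We have $\Delta_\pm\ge0$. As $t\to\infty$, all limit points of $q_t$ lie
in $[e^{-\beta}\Delta_+,\Delta_-]$ if $\beta>0$, and in
$[\Delta_-,e^{|\beta|}\Delta_+]$ if $\beta<0$. Thus $\liminf q_t^*\ge\liminf q_t>0$
when the left endpoint is positive.
\item[(c)] For all large $\beta$, $\Delta_-\ge\Delta_+>0$. Every point of increase
is a limit of points at which $p(\cdot,\nu)$ is differentiable and
$\Delta_+=\Delta_->0$.
\end{description}
\end{theorem}

This is \cite[Theorem 3.3.1]{CY13}. The next statement strengthens the two complete
localization theorems \cite[Theorems 3.3.3 and 3.3.4]{CY13}.

\begin{theorem}[Complete localization]\label{thm:complete}
For all $d\ge1$, $\nu>0$, $\beta\ne0$ and $t\ge1$,
\begin{equation}\label{eq:complete}
1-q_t^*\le1-q_t\le Ce^{3|\beta|}(\nu\beta^2)^{-1/5}.
\end{equation}
For $0<\varepsilon<1/2$, define the subsets $\mathcal N=\{m\le\varepsilon\}$ and
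$\mathcal P=\{m\ge1-\varepsilon\}$ of $(0,t]\times\R^d$. Then, with the complement
taken in $(0,t]\times\R^d$,
\begin{equation}\label{eq:corridor}
\frac1t\,Q\mu_t\Big[\big|(\mathcal N\cup\mathcal P)^c\big|
+\big|V_t(B)\cap\mathcal N\big|+\big|\mathcal P\setminus V_t(B)\big|\Big]
\le\frac C\varepsilon\,e^{3|\beta|}(\nu\beta^2)^{-1/5}.
\end{equation}
\end{theorem}

The key estimate is the following. The corresponding result
\cite[Theorem 5.3.1]{CY13} has exponent $5/6$, for bounded $\beta$ and $t=\infty$.

\begin{theorem}\label{thm:bound}
Let $a=a(\beta,\nu)=\nu(e^\beta+e^{-\beta}-2)$. For all $d\ge1$, $\nu>0$,
$\beta\in\R$ and $t\ge1$,
\[
0\le p_t(\beta,\nu)-\nu\beta\le Ca^{4/5}.
\]
\end{theorem}

\section{Favourite path and replica overlaps}\label{sec:fav}

\begin{lemma}\label{lem:fav}
On the almost sure event $\{Z_t<\infty\}$, there is a favourite path
$(\Y(s))_{0<s\le t}$.
\end{lemma}

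\begin{proof}
Since $\mu_t\ll P$, the function $m(s,\cdot)$ is the convolution of a probability
density with $\one_{U(0)}$. So it is continuous and vanishes at infinity. Its
maximum over $\R^d$, or over a closed cube, is a supremum over countably many
points, and hence is measurable in $(s,\eta)$. Enumerate the closed dyadic cubes.
Select the first unit cube on which the global maximum is attained, then the first
of its $2^d$ subcubes on which it is attained, and so on. The centers of these
cubes are measurable and converge to a maximizer.
\end{proof}

For a function $g(m)$, write
$\langle g(m)\rangle=t^{-1}Q\int_0^t\!\int_{\R^d}g(m(s,x))\,dx\,ds$. By Fubini's
theorem, $\int m(s,x)\,dx=1$, and
\begin{equation}\label{eq:fubini}
\langle m\rangle=1,\qquad q_t=\langle m^2\rangle,\qquad
q_t^*=\frac1t\,Q\int_0^t m(s,\Y(s))\,ds .
\end{equation}

\begin{lemma}\label{lem:two}
For some $c=c(d)\in(0,1]$,
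\[
c\,m(s,\Y(s))^2\le\int m(s,x)^2dx\le m(s,\Y(s)).
\]
\end{lemma}

\begin{proof}
The upper bound holds because $\int m(s,x)\,dx=1$. Cover $U(\Y(s))$ by $N=N(d)$
balls of radius $r_d/2$. One of them, $D$, satisfies
$\mu_t(B_s\in D)\ge m(s,\Y(s))/N$. For $x\in D$ we have $D\subset U(x)$, so
$m(s,x)\ge m(s,\Y(s))/N$. Integrating over $D$ gives the lower bound with
$c=2^{-d}N^{-2}$.
\end{proof}

\section{Proofs of localization}\label{sec:loc}

In this section we assume Theorem \ref{thm:bound}.

\subsection{Integration by parts}

The Mecke formula \cite[Theorem 4.1]{LP} states that, for measurable $h\ge0$,
\[
Q\int h(s,x;\eta)\,\eta(ds\,dx)=\nu\int Q\,h(s,x;\eta+\delta_{s,x})\,ds\,dx .
\]
Since $\ln Z_t$ is convex in $\beta$ and integrable for every $\beta$, we may
differentiate under $Q$. This gives
$t\,\partial_\beta p_t=Q\mu_t(H_t)=Q\int_{s\le t}m(s,x)\,\eta(ds\,dx)$. Adding a
point at $(s,x)$ changes $m=m(s,x)$ into $e^\beta m/(1+\lambda m)$. Hence
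$\partial_\beta p_t=\nu\langle e^\beta m/(1+\lambda m)\rangle$. As
$\langle m\rangle=1$, this can be written in two ways:
\begin{equation}\label{eq:ibp}
\frac{\nu e^\beta-\partial_\beta p_t}{\nu\lambda}
=\Big\langle\frac{e^\beta m^2}{1+\lambda m}\Big\rangle,\qquad
\frac{\partial_\beta p_t-\nu}{\nu\lambda}
=\Big\langle\frac{m(1-m)}{1+\lambda m}\Big\rangle .
\end{equation}
Note that $1+\lambda m$ lies between $1$ and $e^\beta$.

\subsection{Proof of path localization, Theorem \ref{thm:loc}}

(a) Combine Lemma \ref{lem:two}, (\ref{eq:fubini}) and Jensen's inequality.

(b) The first quantity in (\ref{eq:ibp}) lies between $q_t$ and $e^\beta q_t$. In
particular it is non-negative, so $\psi$ is non-decreasing in $|\beta|$ on each
half-line and $\Delta_\pm\ge0$. The convex functions $p_t$ converge to $p$, so all
limit points of $\partial_\beta p_t$ lie in $[\partial_-p,\partial_+p]$. The limit
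points of the first quantity in (\ref{eq:ibp}) therefore lie in
$[\Delta_+,\Delta_-]$ if $\beta>0$, and in $[\Delta_-,\Delta_+]$ if $\beta<0$. The
claim follows.

(c) By convexity and Theorem \ref{thm:bound}, as $\beta\to\infty$,
\[
\partial_+p(\beta,\nu)\le p(\beta+1,\nu)-p(\beta,\nu)=O(e^{4\beta/5}).
\]
So $\Delta_+>0$ for large $\beta$. Next, $\psi(\cdot,\nu)$ is locally Lipschitz, and
so is the integral of its derivative. If $\beta>0$ is a point of increase, every
interval $(\beta,\beta')$ thus contains a point where this derivative exists and is
positive. There $\Delta_\pm=\partial_\beta\psi/(\nu\lambda)>0$. For $\beta<0$,
argue in the same way on $(\beta',\beta)$, where both signs are reversed.
\hfill$\Box$

\subsection{Proof of complete localization, Theorem \ref{thm:complete}}

The function $\hat p(\beta)=p_t(\beta,\nu)-\nu\beta$ is convex and non-negative.
For either sign of $\beta$ we have
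$\beta\lambda/(1+\lambda m)\ge\beta^2e^{-|\beta|}$. By the second identity in
(\ref{eq:ibp}),
\[
\nu\beta^2e^{-|\beta|}(1-q_t)\le\beta\,\hat p\,'(\beta)
\le\hat p(2\beta)-\hat p(\beta)\le C\,a(2\beta,\nu)^{4/5}.
\]
Since $a(2\beta,\nu)=4\nu\sinh^2\beta\le4\nu\beta^2e^{2|\beta|}$ and
$q_t\le q_t^*$, we obtain (\ref{eq:complete}). The left side of
(\ref{eq:corridor}) equals
\[
\big\langle\one_{\varepsilon<m<1-\varepsilon}+m\one_{m\le\varepsilon}
+(1-m)\one_{m\ge1-\varepsilon}\big\rangle
\le\frac2\varepsilon\langle m(1-m)\rangle=\frac2\varepsilon(1-q_t),
\]
so (\ref{eq:corridor}) follows from (\ref{eq:complete}). \hfill$\Box$

\section{Bound on the free energy, proof of Theorem \ref{thm:bound}}
\label{sec:bound}

The lower bound is in (\ref{eq:jensen}). If $a\le1$, so is the upper bound, because
$\nu(\lambda-\beta)\le a\le a^{4/5}$. Assume $a>1$, and set
\[
\delta=a^{-1/5}<1,\qquad n=\lceil t/\delta^3\rceil\le2t/\delta^3,\qquad
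\tau=t/n\le\delta^3 .
\]

\subsection{A weighted sum over lattice paths}

A \emph{lattice path} $\gamma$ takes a constant value $\delta z_j$ on
$(j\tau,(j+1)\tau]$ for each $0\le j<n$, where $z_j\in\Z^d$ and $z_0=0$. Give it
the weight
\[
\pi(\gamma)=\prod_{j=0}^{n-2}c_d\,e^{-\|z_{j+1}-z_j\|},\qquad
c_d^{-1}=\sum_{z\in\Z^d}e^{-\|z\|}.
\]
The weights add up to one. Define
\[
S=\sum_\gamma\pi(\gamma)\,e^{\delta\beta(H_t(\gamma)-\nu t)} .
\]
Each $H_t(\gamma)$ is a Poisson variable with mean $\nu t$, so
\begin{equation}\label{eq:S}
\ln QS=\nu t\,(e^{\delta\beta}-1-\delta\beta)
\le2\nu t\,(\cosh(\delta\beta)-1)\le\delta^2at ,
\end{equation}
the last step by the power series of $\cosh$.

Let $\bar B$ be the lattice path with $z_j=\lfloor B_{j\tau}/\delta\rfloor$
(coordinatewise). The term of $S$ indexed by $\bar B$ is at most $S$, that is,
$e^{\beta(H_t(\bar B)-\nu t)}\le(S/\pi(\bar B))^{1/\delta}$. Therefore
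\begin{equation}\label{eq:key}
e^{-\nu\beta t}Z_t\le S^{1/\delta}\;
P\Big[\pi(\bar B)^{-1/\delta}\,e^{\beta(H_t(B)-H_t(\bar B))}\Big].
\end{equation}
For fixed $B$, the variable $H_t(B)-H_t(\bar B)$ is the difference of two
independent Poisson variables, each with mean $\nu v$, where
$v=|V_t(B)\setminus V_t(\bar B)|=|V_t(\bar B)\setminus V_t(B)|$. Hence
$Qe^{\beta(H_t(B)-H_t(\bar B))}=e^{av}$. Apply $Q\ln$ to (\ref{eq:key}), and use
Jensen's inequality on each of the two factors separately. With (\ref{eq:S}), this
gives
\begin{equation}\label{eq:reduced}
t\,(p_t-\nu\beta)\le\delta at+\ln P\big[\pi(\bar B)^{-1/\delta}e^{av}\big].
\end{equation}

\subsection{The Brownian expectation}

The variables $M_j=\max_{0\le s\le\tau}\|B_{j\tau+s}-B_{j\tau}\|$, $0\le j<n$, are
i.i.d. We have $\|z_{j+1}-z_j\|\le d+M_j/\delta$, and
$\|B_s-\bar B_s\|\le d\delta+M_j$ on the $j$-th time interval. Also
$|U(x)\setminus U(y)|\le C\|x-y\|$. Since $a\tau\le\delta^{-2}$, it follows that
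\[
\frac1\delta\ln\frac1{\pi(\bar B)}+av
\le C\sum_{j<n}\Big(\frac1\delta\Big(1+\frac{M_j}\delta\Big)+a\tau(\delta+M_j)\Big)
\le C\sum_{j<n}\Big(\frac1\delta+\frac{M_j}{\delta^2}\Big).
\]
The reflection principle, applied to each coordinate, gives
$Pe^{uM_0}\le(4e^{u^2\tau/2})^d$ for $u\ge0$. With $u=C/\delta^2$ and
$\tau\le\delta^3$, this bound is at most $e^{C/\delta}$. Thus (\ref{eq:reduced})
yields
\[
p_t-\nu\beta\le\delta a+\frac{Cn}{\delta t}\le C\delta^{-4}=Ca^{4/5}.
\]
This proves Theorem \ref{thm:bound}. \hfill$\Box$

\section{Estimates of the critical curves}\label{sec:crit}

\subsection{A comparison lemma}

Let $f(u)=u-\ln(1+u)$ for $u>-1$. Note that $f(\lambda)=\lambda-\beta$.

\begin{lemma}\label{lem:comp}
Let $\lambda_i=\lambda(\beta_i)$ and $\nu_i>0$ for $i=0,1$. If
$\nu_0f(\lambda_0u)\le\nu_1f(\lambda_1u)$ for all $u\in(0,1]$, then
$\psi(\beta_0,\nu_0)\le\psi(\beta_1,\nu_1)$.
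\end{lemma}

\begin{proof}
Let $Z^i_k$ be the partition function with parameters $(\beta_i,\nu_i)$, restricted
to the event $E_k=\{\max_{s\le t}\|B_s\|\le k\}$. The tubes of all paths in $E_k$
lie in one bounded box $W\subset(0,t]\times\R^d$. Let $N$ be a Poisson variable with
mean $L=(\nu_0+\nu_1)|W|$. A \emph{factor of type $i$} is the random function
$1+\xi\lambda_i\chi_{s,x}$ of the path, where $(s,x)$ is uniform in $W$ and $\xi$ is
an independent Bernoulli variable with mean $\nu_i/(\nu_0+\nu_1)$. By Poisson
thinning, $Z^i_k$ has the law of $P[F_1\cdots F_N;E_k]$, where the $F_j$ are
independent factors of type $i$, independent of $N$.

Fix $N$, and replace the factors of type $0$ by independent factors of type $1$, one
at a time. At a given step, condition on the other $N-1$ factors. Let $\mu$ be the
probability on $E_k$ whose density with respect to $P$ is proportional to their
product. Put $u(s,x)=\mu(\chi_{s,x})$, so that $\int_Wu=t$. Inserting a factor of
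type $i$ changes the expected logarithm of the partition function by
\[
\frac{\nu_i}L\int_W\ln(1+\lambda_iu)
=\frac{\nu_i\lambda_it}L-\frac1L\int_W\nu_if(\lambda_iu).
\]
By the hypothesis, each replacement therefore adds at most
$(\nu_1\lambda_1-\nu_0\lambda_0)t/L$. Summing over the $N$ steps and averaging over
$N$, we get
\[
Q\ln Z^1_k-Q\ln Z^0_k\le(\nu_1\lambda_1-\nu_0\lambda_0)\,t .
\]
Let $k\to\infty$ by monotone convergence, divide by $t$, and let $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

Since $f(u)=u^2\int_0^1r\,dr/(1+ru)$, the function $A(u)=uf'(u)/f(u)$ satisfies
\[
\frac1{A(u)}=\int_0^1\frac{r(1+u)}{1+ru}\,dr .
\]
Thus $A$ decreases on $(-1,\infty)$ from $\infty$ to $1$, and $A(0)=2$. Moreover
$A(\lambda(\beta))=\alpha(\beta)$.

\medskip
(a) By Lemma \ref{lem:comp}, $\psi$ is non-decreasing in $\nu$. So $\psi$ vanishes
for $\nu<\nu_*(\beta)$ and is positive for $\nu>\nu_*(\beta)$. We have $\nu_*>0$ by
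(\ref{eq:L2}). We have $\nu_*<\infty$ because Theorem \ref{thm:bound} gives
$\psi\ge\nu f(\lambda)-Ca^{4/5}$, which is positive for large $\nu$.

Let $\beta<\beta'$ be non-zero, and write $\lambda'=\lambda(\beta')$. The ratio
$f(\lambda'u)/f(\lambda u)$ decreases in $u\in(0,1]$, since its logarithmic
derivative is $(A(\lambda'u)-A(\lambda u))/u<0$. So it lies between its value
$f(\lambda')/f(\lambda)$ at $1$ and its limit $(\lambda'/\lambda)^2$ at $0$. Lemma
\ref{lem:comp} now shows that
\begin{align*}
\nu f(\lambda)=\nu'f(\lambda')\ &\Longrightarrow\
\psi(\beta,\nu)\le\psi(\beta',\nu'),\\
\nu\lambda^2=\nu'\lambda'^2\ &\Longrightarrow\ \psi(\beta,\nu)\ge\psi(\beta',\nu').
\end{align*}
Let $\nu'\uparrow\nu_*(\beta')$ in the first line and $\nu\uparrow\nu_*(\beta)$ in
the second. We obtain (a) in the form
\begin{equation}\label{eq:sandwich}
\frac{f(\lambda')}{f(\lambda)}\le\frac{\nu_*(\beta)}{\nu_*(\beta')}
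\le\Big(\frac{\lambda'}\lambda\Big)^2 .
\end{equation}

(b) Suppose that $\beta$ and $\beta'$ have the same sign. Apply the mean value
theorem to $\ln f(u)$ as a function of $\ln|u|$. It gives
$f(\lambda')/f(\lambda)=(\lambda'/\lambda)^{\alpha(\beta'')}$ for some
$\beta''\in[\beta,\beta']$. By (\ref{eq:sandwich}),
\begin{equation}\label{eq:kappa}
\nu_*(\beta)/\nu_*(\beta')=(\lambda'/\lambda)^\kappa,
\end{equation}
where $\kappa$ lies between $2$ and the value of $\alpha$ at whichever of
$\beta,\beta'$ is farther from $0$. In particular, $\kappa$ is at least $1$ and is
locally bounded. So on each half-line $\nu_*$ is continuous and strictly decreasing
in $|\beta|$. It tends to $\infty$ as $\beta\to0$, and to $0$ as $\beta\to+\infty$.
As $\beta\to-\infty$ it tends to a finite limit $\nu_c$, and $\nu_c\ge a_{L^2}$ by
(\ref{eq:L2}). Consequently $\beta_c^-(\nu)=-\infty$ exactly when $\nu\le\nu_c$, and
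$\beta_c^\pm$ are otherwise the inverses of the two branches of $\nu_*$. Then
(\ref{eq:kappa}) is (\ref{eq:crit}).

\medskip
(c) The first claim is (\ref{eq:crit}) with $\nu_0=1$ and $\kappa\in[1,2]$. By (a),
$\nu_*\lambda^2$ has one-sided limits $0<b_-\le b_+<\infty$ at $0$. Since
$f(\lambda)/\lambda^2\to1/2$, the monotonicity of $\nu_*f(\lambda)$ gives
$b_-\ge b_+$. Hence $\nu_*(\beta)\beta^2\to b:=b_\pm$ as $\beta\to0$, which is the
second claim. \hfill$\Box$

\begin{remark}\label{rem:incr}\rm
Each of the four parts (a1), (a2), (b1), (b2) of \cite[Theorem 3.2.1]{CY13} has two
displays. The first bounds $\beta_c^\pm(\nu)$ on both sides. It follows from
(\ref{eq:crit}) by inserting the extreme values of $\kappa$ and using that $\alpha$
is decreasing. The second bounds the increment
$D=\beta_c^\pm(\nu)-\beta_c^\pm(\nu_0)$. With $\rho=(\nu_0/\nu)^{1/\kappa}$ and
$c=1-e^{-\beta_c^\pm(\nu_0)}$, formula (\ref{eq:crit}) reads
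\begin{equation}\label{eq:incr}
D=\ln\big(1+c(\rho-1)\big).
\end{equation}
For the plus sign, $0<c<1$, and so $c(1-1/\rho)\le c\ln\rho\le D\le c(\rho-1)$. This
gives the four increment bounds in (a1) and (a2). For the minus sign,
$D\le|c|(1-\rho)\le|c|(1/\rho-1)$. This gives the upper bound in (b1) and the lower
bound in (b2).

The other two increment bounds do not hold as printed in the arXiv version, and
should be replaced by (\ref{eq:incr}). The lower bound in (b1) is
$D\ge|c|(1-(\nu_0/\nu)^{1/\alpha})$ for a fixed exponent $\alpha$. Letting
$\nu\to\infty$, it would give $x\ge e^x-1$ for $x=|\beta_c^-(\nu_0)|>0$. The upper
bound in (b2) is $-D\le|c|(1-(\nu/\nu_0)^{1/2})$ for $\nu_c<\nu_0c^2<\nu<\nu_0$. By
Theorem \ref{thm:crit}(a) and (c), this condition holds for $\nu=\nu_0/4$ and large
$\nu_0$. But then $-D\sim|c|$ by (c), while the claimed bound is $|c|/2$.
\end{remark}

\end{document}
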